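\documentclass[12pt,preprint,nofootinbib,amsmath,amssymb]{revtex4}
\usepackage{bm}
\newcommand{\nn}{\nonumber}
\numberwithin{equation}{section}

\begin{document}

\title{Exact results for lepton mass matrices from double covering of modular $A_4$ symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We treat analytically the modular $T'$ lepton model with one doublet of right-handed neutrinos.
We prove that its canonical seesaw cannot reproduce the observed masses and mixings in the normal hierarchy, for any modulus and any complex couplings.
We also prove that its radiative seesaw contains every canonical solution, so that the inverted hierarchy is allowed there.
Both statements reverse conclusions of an earlier numerical scan.
For the inverted hierarchy we derive sum rules free of model parameters.
For the normal hierarchy we construct a CP-conserving radiative solution with seven real flavor parameters instead of nine.
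It agrees with all six oscillation parameters of NuFIT~7.0 within $1\sigma$ and gives $\sin^2\theta_{23}\simeq0.473$, $\delta_{CP}=180^\circ$ and $\langle m_{ee}\rangle\simeq1.4$ meV.
\end{abstract}
\maketitle
\newpage

\section{Introduction}

The pattern of lepton masses and mixings remains unexplained, although much of it is now measured at the percent level.
After the JUNO results~\cite{JUNO}, the normal hierarchy (NH) is preferred to the inverted one (IH) at $3.9\sigma$ in ref.~\cite{Bari}, and by $\Delta\chi^2=2.1$--$14.2$ in ref.~\cite{NuFit7}, depending on the atmospheric data used.
It is therefore important to know with certainty which hierarchy a flavor model permits.

Modular flavor symmetries~\cite{Feruglio} give models with very few parameters.
The double covering $T'$ of modular $A_4$ was introduced in ref.~\cite{LiuDing}, its texture zeros were studied in ref.~\cite{Ding:texture}, and a nonholomorphic radiative version was given in ref.~\cite{Loualidi}.
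For the double covering of $S_4$ see refs.~\cite{Novichkov:S4p,Ding:minimal}, and for the combination with CP see ref.~\cite{Novichkov:CP}.
Most predictions in this field come from numerical scans.
Among the analytic results are the sum rules of ref.~\cite{Gehrlein} and the holomorphic observables of ref.~\cite{Chen:hol}, which concern other models.

Here we consider the $T'$ model of Liu and Ding~\cite{LiuDing}, who found an IH solution of its canonical seesaw.
Okada and Orikasa~\cite{OO} added a radiative seesaw~\cite{Ma} and scanned both versions.
They reported canonical solutions for NH and IH, radiative NH solutions with unconstrained phases, and no radiative IH solution within $5\sigma$.

Our starting point is an identity: on the plane annihilated by one row of the charged-lepton mass matrix, the canonical neutrino mass matrix is proportional to the constant invariant $(LL)_{\bf 1}$.
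With this identity and a study of the loop function we settle the viability of all four cases.
\begin{enumerate}
\item Canonical NH is impossible throughout a window containing the $3\sigma$ ranges of the present data and of the data used in ref.~\cite{OO}.
\item Canonical IH is viable. When $\alpha_e$ is the smallest charged-lepton coupling, it obeys sum rules involving observables only.
\item Radiative NH is viable even with real couplings and a CP-conserving modulus. This removes two of the nine flavor parameters, and the solution fixes $\theta_{23}$ and both phases.
\item Radiative IH is viable, since every canonical mass matrix is also a radiative one.
\end{enumerate}
As in ref.~\cite{OO}, we take the minimal K\"ahler potential, neglect running, and keep the loop of inert bosons and right-handed neutrinos.

Sec.~\ref{sec:model} puts the model in a convenient form, and Sec.~\ref{sec:mnu} derives the structure of the two neutrino mass matrices.
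The four cases are treated in Sec.~\ref{sec:analysis}, and Sec.~\ref{sec:concl} contains our conclusions.
Two appendices collect the algebra of the modular forms and of the charged leptons.

\section{Model}
\label{sec:model}

We use the fields of ref.~\cite{OO}.
The superfields $\hat L$, $\{\hat e^c,\hat\mu^c,\hat\tau^c\}$ and $\hat N^c$ transform under $T'$ as $3$, $\{1,1'',1'\}$ and $2$, all with weight $-1$.
The $SU(2)_L$ doublets $\hat H_{1,2}$ and $\hat\eta_{1,2}$ and the gauge singlet $\hat\chi$ are trivial singlets of $T'$, with weights $0$, $-1$ and $-3$.
The superpotential is
\begin{align}
{\cal W}={}&\big(\alpha_e[Y^{(2)}_3\hat e^c\hat L]+\beta_e[Y^{(2)}_3\hat\mu^c\hat L]+\gamma_e[Y^{(2)}_3\hat\tau^c\hat L]\big)\hat H_2\nn\\
&+\big(\alpha_\eta[Y^{(3)}_2\hat N^c\hat L]+\beta_\eta[Y^{(3)}_{2''}\hat N^c\hat L]\big)\hat\eta_1+M_0[Y^{(2)}_3\hat N^c\hat N^c]\nn\\
&+\mu_H\hat H_1\hat H_2+\mu_\chi Y^{(6)}_1\hat\chi\hat\chi+Y^{(4)}_1\big(a\hat H_1\hat\eta_2+b\hat H_2\hat\eta_1\big)\hat\chi .
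\label{eq:W}
\end{align}
The flavor structure depends on $\tau$ only through
\begin{equation}
t=\frac{3\eta^3(3\tau)}{3\eta^3(3\tau)+\eta^3(\tau/3)} .
\end{equation}
With $d=1+2|t|^2$, define the unit row vectors
\begin{equation}
F_1=\frac{(1,-2t^2,-2t)}{d},\quad F_2=\frac{(-2t,1,-2t^2)}{d},\quad F_3=\frac{(-2t^2,-2t,1)}{d},
\end{equation}
and let $F$ be the matrix with these rows.
After the rephasing in Appendix~\ref{app:forms}, the charged-lepton mass matrix is $m_\ell={\rm diag}(a_1,a_2,a_3)F$, with $(a_1,a_2,a_3)\propto(|\alpha_e|,|\beta_e|,|\gamma_e|)$.
Up to overall factors, the Dirac and Majorana matrices are
\begin{equation}
y=g\begin{bmatrix}A\\ \sqrt2B\end{bmatrix}+g'd\begin{bmatrix}F_3\\-\sqrt2\,tF_3\end{bmatrix},\qquad
\tilde M=\begin{bmatrix}2t&\sqrt2t^2\\ \sqrt2t^2&1\end{bmatrix},
\label{eq:yM}
\end{equation}
where $g=\beta_\eta-\alpha_\eta$, $g'=\alpha_\eta+2\beta_\eta$, $A=(-2t^2,4t,4t^3)$ and $B=(1-2t^3,2t^2,2t)$.

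We will use
\begin{equation}
P=\frac{1+8t^3}{d^2},\quad Q=\frac{4t(1-t^3)}{d^2},\quad c=\frac{4t\bar t^{\,2}-2\bar t-2t^2}{d^2},
\end{equation}
with moduli $p=|P|$, $\rho=|Q|$ and $k=|c|$.
We also set $\Gamma=|\det F|^2$.
Nonzero charged-lepton masses require $\Gamma>0$.
Since ${\rm Tr}\,\tilde M^\dag\tilde M=d^2$ and $2|\det\tilde M|=\rho d^2$, the heavy masses $0<M_1\le M_2$ satisfy
\begin{equation}
\frac{2M_1M_2}{M_1^2+M_2^2}=\rho .
\label{eq:heavy}
\end{equation}
Appendix~\ref{app:forms} shows that
\begin{gather}
p^2+\rho^2=1+2k^2,\qquad k(2-k)\le p\rho\le k(2+k),\qquad p\le1,\qquad k<\tfrac12,\nn\\
|F_iF_j^\dag|=k\quad(i\ne j),\qquad \Gamma=1-3k^2+2\,{\rm Re}\,c^3 .
\label{eq:ids}
\end{gather}
Let $u_j$ be the normalized $j$th column of $F^{-1}$, so that $F_iu_j=0$ for $i\neq j$. Then
\begin{equation}
|F_ju_j|^2=\frac{\Gamma}{1-k^2},\qquad k'\equiv|u_i^\dag u_j|=\frac{|c-\bar c^2|}{1-k^2}\le\frac{k}{1-k}\quad(i\ne j).
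\label{eq:dual}
\end{equation}

At given $\tau$, the charged-lepton masses fix the $a_j$ up to a permutation.
There are thus six branches $(l,h)$, where $a_l$ is the smallest and $a_h$ the largest.
On each branch we define an orthonormal \emph{triangular basis} by $\bm e=u_l$, $\bm\tau=F_h^\dag$ and $\bm\mu\perp\bm e,\bm\tau$.
Appendix~\ref{app:cl} proves that, for every modulus, the angles between these vectors and the exact eigenvectors of $m_\ell^\dag m_\ell$ obey
\begin{equation}
\vartheta_e<0.007,\qquad\vartheta_\mu<0.009,\qquad\vartheta_\tau<0.0044 .
\label{eq:angles}
\end{equation}
If $k'\le1/2$, the first bound improves to $\vartheta_e<3\times10^{-5}$.

\section{Active neutrino mass matrix}
\label{sec:mnu}

We regard rows as linear forms in $L$ and symmetric matrices as quadratic forms, and write $m(u,v)=u^Tmv$.
The invariant $(LL)_{\bf1}=L_1^2+2L_2L_3$ is denoted by $\Omega$. Its matrix is symmetric and unitary.

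\subsection{Canonical seesaw}

At tree level $m_\nu\propto y^T\tilde M^{-1}y$.
If the rows of $y$ are $r_1$ and $\sqrt2r_2$, this is proportional to $r_1^2-4t^2r_1r_2+4tr_2^2$.
Comparison of coefficients gives the polynomial identities
\begin{equation}
(1+2t^3)A-6t^2B=d^3QF_2,\qquad A^2-4t^2AB+4tB^2=d^4Q\,(P\Omega-2F_2F_3).
\label{eq:poly}
\end{equation}
Inserting Eq.~(\ref{eq:yM}), we obtain
\begin{equation}
m_\nu\propto g^2PQ\,\Omega+2g(g'-g)Q\,F_2F_3+g'^2P\,F_3^2 .
\end{equation}
If $g=0$, the rank is at most one.
If $P=0$, then $k=0$ and $m_\nu\propto F_2F_3$ has two equal masses and one zero mass.
Both cases are excluded by the data.
Hence, up to a phase,
\begin{equation}
m_\nu=m_0\left[\Omega+\frac{2(x-1)}{P}F_2F_3+\frac{x^2}{Q}F_3^2\right],\qquad x=\frac{g'}{g},\quad m_0>0 .
\label{eq:normal}
\end{equation}

The matrix elements of $\Omega$ that we need are computed in Appendix~\ref{app:forms}:
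\begin{gather}
R_j\equiv|\Omega(u_1,u_j)|,\qquad (R_1,R_2,R_3)=\frac{(p^2,\ \rho^2,\ p\rho)}{1-k^2},\qquad|\Omega(u_2,u_2)|=R_3,
\label{eq:R}\\
T\equiv|\Omega(u_1,F_3^\dag)|^2=\frac{1-4k^2-(p^2-\rho^2)^2}{8(1-k^2)}\le\frac18 .
\label{eq:T}
\end{gather}
Let $n$ be the unit null vector of $m_\nu$, and let $m_a<m_b$ be the nonzero masses.
Eq.~(\ref{eq:normal}) has three consequences that hold for every $x$.
\begin{enumerate}
\item[(i)] $m_\nu u_1=m_0\Omega u_1$. In particular $|m_\nu u_1|=m_0$.
\item[(ii)] On the plane $F_3L=0$ one has $m_\nu=m_0\Omega$. This restriction has singular values $m_0$ and $\rho m_0$.
\item[(iii)] $\rho m_0\le m_a$ and $m_am_b|F_3n|^2=\rho m_0^2$.
\end{enumerate}
Property (i) holds because $F_2u_1=F_3u_1=0$.
For (ii), take an orthonormal basis whose third vector is $F_3^\dag$.
There $\Omega$ is unitary with $|\Omega_{33}|=|F_3\Omega F_3^T|=\rho$.
For its upper $2\times2$ block $C$, the matrix $1-C^\dag C$ then has rank at most one and trace $1-\rho^2$.
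The first part of (iii) is the interlacing of singular values.
The second follows because $m_0^2\det C$ is the $33$ cofactor of $m_\nu$, and the adjugate of $m_\nu$ is $m_am_b\,nn^T$ up to a phase.

\subsection{Radiative seesaw}
\label{sec:rad}

\subsubsection{Inert boson}

We decouple $\eta_2$ and choose the phases of the couplings so that the scalar mass terms are real.
The real and imaginary parts of the neutral fields $(\eta_1,\chi)$ have mass matrices
\begin{equation}
{\cal M}^2_{R,I}=\begin{bmatrix}m_\eta^2&\Delta_{R,I}\\ \Delta_{R,I}&m_{R,I}^2\end{bmatrix},\qquad \Delta_{R,I}=\Delta_F\pm\Delta_A .
\end{equation}
Here $\Delta_A$ multiplies $\eta_1\chi+{\rm h.c.}$ and contains the soft trilinear coupling of $H_2\eta_1\chi$.
The entry $\Delta_F\propto b\mu_\chi^*\langle H_2\rangle$ multiplies $\eta_1\chi^*+{\rm h.c.}$ and comes from $|\partial{\cal W}/\partial\chi|^2$.
The soft term $\chi\chi$ splits $m_R^2$ from $m_I^2$.
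The five entries can therefore be varied independently.

\subsubsection{Mass matrix of $m_\nu$}

Let $V_N^T\tilde MV_N$ be diagonal and positive, and let $y_1,y_2$ be the rows of $V_N^Ty$.
The one-loop mass matrix is~\cite{Ma,OO}
\begin{gather}
m_\nu\propto\Lambda(M_1)\,y_1^2+\Lambda(M_2)\,y_2^2,\nn\\
\Lambda(M)=\frac{M}{32\pi^2}\int_0^\infty\frac{s\,ds}{s+M^2}\,
\frac{\Delta_R^2(s+m_I^2)-\Delta_I^2(s+m_R^2)}{\det(s+{\cal M}_R^2)\det(s+{\cal M}_I^2)} .
\label{eq:loop}
\end{gather}
The last fraction is the $\eta\eta$ entry of $(s+{\cal M}_R^2)^{-1}-(s+{\cal M}_I^2)^{-1}$.
Expanding it in mass eigenstates gives the logarithmic loop functions of ref.~\cite{OO}.
Thus the scalar sector affects flavor only through the real number
\begin{equation}
\lambda=\Lambda(M_2)/\Lambda(M_1),
\end{equation}
and the canonical seesaw corresponds to $\lambda=M_1/M_2$.

\emph{For any $M_1<M_2$, every $\lambda\in[0,M_1/M_2]$ is attained with positive ${\cal M}^2_{R,I}$.}

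To prove this, fix $m_R^2>m_I^2>0$ and $0<\Delta_I^2<m_\eta^2m_I^2$.
Put $\Delta_R^2=\sigma\Delta_I^2$ with $1\le\sigma\le m_R^2/m_I^2$, so that both mass matrices are positive.
At $\sigma=1$ the integrand is negative.
Since $M^2/(s+M^2)$ increases with $M$, we have $\lambda>M_1/M_2$ there.
At the upper end of the interval the integrand is positive, so $\Lambda(M_2)$ has a first zero $\sigma_0$ inside the interval.

For $1<\sigma\le\sigma_0$, the integrand changes sign once, from negative to positive, at some $s_0$.
The weight $\omega(s)=(s+M_2^2)/(s+M_1^2)$ is strictly decreasing, and therefore
\begin{equation}
\Lambda(M_1)/M_1<\omega(s_0)\,\Lambda(M_2)/M_2\le0 .
\end{equation}
Hence $\lambda$ is continuous on $[1,\sigma_0]$ and runs from above $M_1/M_2$ to zero, which proves the claim.

For $M_1=M_2$ one has $\lambda=1$ automatically, and the overall scale is set by the size of the Yukawa couplings.
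Consequently, \emph{every canonical mass matrix is exactly a radiative one, with the same $\tau$ and $\beta_\eta/\alpha_\eta$.}

\section{Analysis}
\label{sec:analysis}

We compare with the variant ``with ATM-IC23'' of NuFIT~7.0~\cite{NuFit7}, taking $\Delta m^2_{\rm atm}$ as input.
No scan is involved: the numbers below follow from the displayed formulas by elementary arithmetic.
Table~\ref{tab:points} lists our two explicit solutions.

\begin{table}[tb]
\begin{tabular}{|c||c|c||c|c|}\hline\hline
&NH, Eq.~(\ref{eq:NHpoint})&NH data&IH, Eq.~(\ref{eq:IHpoint})&IH data\\\hline
$\sin^2\theta_{12}$&$0.304$&$0.3039^{+0.0054}_{-0.0055}$&$0.304$&$0.3034^{+0.0057}_{-0.0054}$\\
$\sin^2\theta_{13}$&$0.0224$&$0.02240^{+0.00052}_{-0.00057}$&$0.0228$&$0.02245^{+0.00053}_{-0.00052}$\\
$\sin^2\theta_{23}$&$0.473$&$0.480^{+0.076}_{-0.015}$&$0.549$&$0.553^{+0.013}_{-0.015}$\\
$\delta_{CP}$ [deg]&$180$&$207^{+24}_{-38}$&$239$&$287^{+22}_{-26}$\\
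$\Delta m^2_{\rm sol}$ [$10^{-5}$ eV$^2$]&$7.46$&$7.451^{+0.071}_{-0.069}$&$7.43$&$7.438^{+0.072}_{-0.067}$\\
$|\Delta m^2_{\rm atm}|$ [$10^{-3}$ eV$^2$]&input&$2.514$&input&$2.526$\\
$\langle m_{ee}\rangle$ [meV]&$1.44$&&$26.9$&\\\hline
\end{tabular}
\caption{The two solutions in the triangular basis, and the data of ref.~\cite{NuFit7}. Both have $k'<1/2$, so passing to the exact flavor basis changes $\sin^2\theta_{23}$ by less than $0.005$ and the other angles negligibly.}
\label{tab:points}
\end{table}

\subsection{NH for the canonical seesaw model}

\emph{With the observed charged-lepton masses, no modulus and no complex couplings give an NH spectrum with}
\begin{gather}
0.26\le\sin^2\theta_{12}\le0.35,\qquad0.020\le\sin^2\theta_{13}\le0.025,\nn\\
0.38\le\sin^2\theta_{23}\le0.62,\qquad0.16\le r\equiv m_2/m_3\le0.185 .
\label{eq:window}
\end{gather}
This window contains the $3\sigma$ ranges of ref.~\cite{NuFit7}, and those of ref.~\cite{NuFit5} used in ref.~\cite{OO}.

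Suppose that such a point exists, and set $m_3=1$.
Let $\nu_1=n,\nu_2,\nu_3$ be the orthonormal mass eigenvectors, and let $U$ contain their components in the triangular basis.
The angle $\arccos|u^\dag v|$ between unit vectors obeys the triangle inequality.
Writing $e_i=|U_{ei}|^2$, Eqs.~(\ref{eq:angles}) and (\ref{eq:window}) therefore give
\begin{equation}
0.246\le e_2\le0.35,\qquad0.018\le e_3\le0.0275,\qquad0.6\le|U_{\mu3}|,|U_{\tau3}|\le0.79 .
\label{eq:box}
\end{equation}
In particular $|U_{e3}|<0.166$ and $\sqrt{1-e_1}<0.615$.

\subsubsection{The branches with $l=1$}

Here $\bm e=u_1$, and (i) gives
\begin{equation}
m_0^2=r^2e_2+e_3,\qquad R_1\le\frac{re_2+e_3}{\sqrt{r^2e_2+e_3}}<0.48 .
\end{equation}
Indeed the fraction increases with $r$ and $e_2$, and at their largest values it decreases with $e_3$ in the range~(\ref{eq:box}).
It follows that $\rho^2=1+2k^2-R_1(1-k^2)\ge0.52+2.48k^2$, and so $\rho>p$.

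If $\rho^2<2/3$, then $k^2<0.0592$, and Eq.~(\ref{eq:ids}) yields
\begin{equation}
\tfrac29+\tfrac43k^2<(1+2k^2-\rho^2)\rho^2\le k^2(2+k)^2\le5.04\,k^2 .
\end{equation}
This requires $k^2>0.0599$, a contradiction. Hence $\rho^2\ge2/3$.

Take an orthonormal basis with first vector $u_1$ and third vector $F_3^\dag$.
Write $n=(\psi_1,\psi_2,\phi)^T$ with $\phi\geq0$, and $\psi=(\psi_1,\psi_2)^T$.
By (iii),
\begin{equation}
\phi^2=\rho\,(re_2+e_3/r)\ge2\rho\sqrt{e_2e_3}>0.108,\qquad
\frac{|\psi_2|^2}{\phi^2}\le\frac{e_2+e_3}{2\rho\sqrt{e_2e_3}}-1<1.84 .
\label{eq:phi}
\end{equation}
The condition $m_\nu n=0$ determines the whole matrix from the block $C$:
\begin{equation}
\frac{m_\nu}{m_0}=\begin{bmatrix}C&-C\psi/\phi\\-(C\psi)^T/\phi&\psi^TC\psi/\phi^2\end{bmatrix}.
\end{equation}
Sum the squared moduli of the entries.
The left side gives $(1+r^2)/m_0^2=\rho(r+1/r)/\phi^2$.
On the right side, ${\rm Tr}\,C^\dag C\le2$ and $|C\psi|^2\le1-\phi^2$. Thus
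\begin{equation}
\frac{|\psi^TC\psi|}{\phi}\ge\sqrt{\rho\,(r+1/r)-2}>1.60 .
\end{equation}
On the other hand, (i) gives $|(C\psi)_1|=\phi\sqrt T$.
By Eqs.~(\ref{eq:T}) and (\ref{eq:phi}),
\begin{equation}
\frac{|\psi^TC\psi|}{\phi}\le\sqrt{e_1T}+\frac{|\psi_2|}{\phi}\sqrt{1-\phi^2}
\le\sqrt{0.736/8}+\sqrt{1.84\times0.892}<1.59 .
\end{equation}
This excludes $l=1$.

\subsubsection{Common bounds for $l=2,3$}

The unit row $(m_\nu u_1)^T/m_0$ annihilates $n$ and has modulus $R_l$ on $\bm e$. Therefore
\begin{equation}
R_l\le\sqrt{1-e_1}<0.615 .
\label{eq:Rl}
\end{equation}
With $z_i=|\nu_i^\dag u_1|$, property (i) also gives $m_0^2=r^2z_2^2+z_3^2$ and $R_1m_0\le rz_2^2+z_3^2$.
Since $z_2^2+z_3^2\le1$, we find
\begin{equation}
z_3\le m_0\le1,\qquad rR_1\le m_0,\qquad(1+r)R_1m_0\le m_0^2+r .
\label{eq:m0}
\end{equation}
By Eq.~(\ref{eq:ids}) and (iii), $R_1\ge1-\rho^2\ge1-r^2/m_0^2$.
The last inequality in Eq.~(\ref{eq:m0}) then implies
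\begin{equation}
m_0(1-m_0)(m_0-0.185)\le m_0(1-m_0)(m_0-r)\le r^2(1+r)<0.0406 .
\end{equation}
The left side is log-concave on $(0.185,1)$ and exceeds $0.041$ at $0.365$ and at $0.94$.
So either $m_0<0.365$ or $m_0>0.94$.

Because $u_1$ is annihilated by $F_2$ and $F_3$, the moduli of its components in the triangular basis are
\begin{align}
&\big(k',\ \sqrt{1-k'^2},\ 0\big)&&\text{for }h\ne1,\nn\\
&\big(k',\ k\sqrt{1-k'^2},\ \sqrt{1-k^2}\sqrt{1-k'^2}\big)&&\text{for }h=1 .
\label{eq:u1}
\end{align}
If $m_0>0.94$, then $z_3^2\ge m_0^2-r^2$ gives $z_3>0.92$.
Also $\rho<0.197$ by (iii), whence $k<0.104$ and $k'<0.117$.
Eq.~(\ref{eq:u1}) then gives $z_3<0.166\times0.117+0.79\times1.104<0.90$, a contradiction.
We conclude that
\begin{equation}
m_0<0.365 .
\label{eq:small}
\end{equation}

Finally, Eqs.~(\ref{eq:ids}), (\ref{eq:dual}), (\ref{eq:box}) and (\ref{eq:u1}) give
\begin{align}
R_3&\ge\Psi(k)\equiv\frac{k(2-k)}{1-k^2},\nn\\
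m_0\ge z_3&\ge\Phi(k)\equiv\frac{\sqrt{1-2k}}{1-k}\Big(0.6\sqrt{1-k^2}-0.79k\Big)-\frac{0.166k}{1-k}.
\end{align}
On $[0,1/2]$, $\Psi$ increases and $\Phi$ decreases.

\subsubsection{The branches with $l=3$}

Since $\Psi(0.33)>0.618$, Eq.~(\ref{eq:Rl}) gives $k<0.33$.
Then $|F_3\bm e|^2=\Gamma/(1-k^2)\ge1-2k^2/(1-k)>0.674$, so $F_3^\dag$ lies within $35^\circ$ of $\bm e$.
The vector $\nu_3$ is more than $80^\circ$ from $\bm e$, and hence $|F_3\nu_3|^2<1/2$.

Let $v$ be the normalized projection of $\nu_3$ on the plane $F_3L=0$.
It satisfies $|\nu_3^\dag v|^2>1/2$, so (ii) gives
\begin{equation}
m_0\ge|m_\nu(v,v)|>(1-r)/2>0.40 .
\end{equation}
This contradicts Eq.~(\ref{eq:small}).

\subsubsection{The branches with $l=2$}

Now $\bm e=u_2$ lies in the plane $F_3L=0$, and so
\begin{equation}
m_0R_3=|m_\nu(\bm e,\bm e)|\le0.35\,r+0.0275\le\min(0.0923,\ 0.522\,r).
\label{eq:mee}
\end{equation}
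We use the following values, rounded down:
\begin{equation}
\begin{array}{c|ccccc}
k&0.20&0.27&0.32&0.34&0.35\\\hline
\Phi&0.374&0.277&0.200&0.167&0.151\\
\Psi&0.375&0.503&0.598&0.638&0.658
\end{array}
\end{equation}
The range $k\le0.20$ violates Eq.~(\ref{eq:small}).
Between consecutive entries $k_-<k_+$ one has $m_0R_3\ge\Phi(k_+)\Psi(k_-)>0.096$, which violates Eq.~(\ref{eq:mee}).

For $k\ge0.35$ we have $R_1+R_2=(1+2k^2)/(1-k^2)>1.418$, so Eq.~(\ref{eq:Rl}) gives $R_1>0.803$.
Then $m_0R_3\ge rR_1R_3>0.528\,r$ by Eq.~(\ref{eq:m0}), which again violates Eq.~(\ref{eq:mee}).
All six branches are excluded, and the proof is complete.

\subsection{IH for the canonical seesaw model}

We consider the two branches with $l=1$.
Let $m_{\alpha\beta}$ be the entries of $m_\nu$ in the triangular basis, and let $m_\beta^2=\sum_im_i^2|U_{ei}|^2$.
By (i), $m_0=m_\beta$, the first row of $m_\nu/m_\beta$ is that of $\Omega$, and $R_1=\langle m_{ee}\rangle/m_\beta$.

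For $h=2$ we have $\Omega_{\tau\tau}=0$, because $F_2\Omega F_2^T=0$.
An entry of a unitary matrix has the same modulus as its cofactor, so $|\Omega_{ee}|=|\Omega_{\mu\tau}|^2=1-|\Omega_{e\tau}|^2$.
This is the sum rule
\begin{equation}
|m_{e\tau}|^2=m_\beta\,\big(m_\beta-\langle m_{ee}\rangle\big).
\end{equation}

For $h=3$, property (iii) and Eq.~(\ref{eq:heavy}) fix the heavy mass ratio from oscillation data:
\begin{equation}
\frac{2M_1M_2}{M_1^2+M_2^2}=\rho=\frac{m_1m_2\cos^2\theta_{23}}{m_1^2\cos^2\theta_{12}+m_2^2\sin^2\theta_{12}}\simeq1.006\cos^2\theta_{23}.
\end{equation}
Moreover $k^2=(\rho^2+R_1-1)/(2+R_1)$.
Property (ii) and Eq.~(\ref{eq:T}) then give two relations among observables,
\begin{gather}
|m_{ee}|^2+2|m_{e\mu}|^2+|m_{\mu\mu}|^2=(1+\rho^2)\,m_\beta^2,\\
\frac{|m_{e\tau}|^2}{m_\beta^2}=\frac{3(1-R_1^2)+\rho^2(3R_1^2+2R_1-2)-\rho^4(1+R_1)^2}{2(2+R_1)(3-\rho^2)} .
\end{gather}
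These sum rules are exact in the triangular basis. Their corrections in the flavor basis are bounded by Eq.~(\ref{eq:angles}).

We next show that IH, first found in ref.~\cite{LiuDing}, survives the present data.
Set $g=1$ and complete the square in $r_1$, using $r_2+tr_1=B+tA$ and Eq.~(\ref{eq:poly}).
In units where $m_0=p^2\rho$, the result is
\begin{equation}
m_\nu=v^2+w^2,\qquad v=xPF_3+QF_2,\qquad w=\sqrt Q\,(B+tA)/d^2 .
\end{equation}
Put $V=|v|^2$, $W=|w|^2$ and $Z=wv^\dag$.
The factorization $m_\nu=(v+iw)(v-iw)$ gives
\begin{equation}
m_1m_2=VW-|Z|^2,\qquad m_2-m_1=|V-W+2i\,{\rm Re}\,Z| .
\end{equation}
The rows $v$ and $w_\perp=w-(Z/V)v$ are orthogonal and annihilate $n$, and $v$ has no $e$ component.
Comparison with the standard parametrization of $U$ yields
\begin{gather}
\sin^2\theta_{23}=\frac{|v_\tau|^2}{V},\qquad\cos^2\theta_{13}=\frac{R_1^2VW}{m_1m_2},\qquad
m_1^2\cos^2\theta_{12}+m_2^2\sin^2\theta_{12}=\frac{m_1m_2W}{V},\nn\\
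\delta_{CP}=-\arg\big[(VZ+W\bar Z)\,w_{\perp\tau}\bar v_\tau\big].
\end{gather}
On the branch $(l,h)=(1,2)$ take
\begin{equation}
t=0.17-0.185i\quad(\tau\simeq-0.396+1.185i),\qquad x=0.8466+0.0395i .
\label{eq:IHpoint}
\end{equation}
With the principal square root of $Q$,
\begin{gather}
V=0.746202,\quad W=0.741921,\quad Z=-0.002215-0.619245i,\quad R_1=0.548042,\nn\\
v_\tau=0.41605-0.48626i,\qquad w_{\perp\tau}=-0.04079-0.02604i .
\end{gather}
These give $m_1=0.409429$, $m_2=0.415589$ and the IH column of Table~\ref{tab:points}.
The three angles and the solar splitting are within $1\sigma$.
The phase lies in the $3\sigma$ range $209^\circ$--$346^\circ$.

\subsection{NH for the radiative seesaw model}

We now impose CP in the sense of ref.~\cite{Novichkov:CP}, so that $x$ is real, and place $\tau$ on the CP-conserving line ${\rm Re}\,\tau=1/2$.
We use its translate ${\rm Re}\,\tau=3/2$, on which $t$ is real and negative.
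Seven real flavor parameters remain: $a_{1,2,3}$, $t$, $x$, $\lambda$ and the neutrino mass scale.
The general radiative model has nine.

The matrix $\tilde M$ is now real, and its eigenvalue of smaller modulus is negative.
Eq.~(\ref{eq:loop}) becomes
\begin{equation}
m_\nu\propto\tilde y_1^2-\lambda\,\tilde y_2^2,\qquad
\begin{bmatrix}\tilde y_1\\ \tilde y_2\end{bmatrix}=\begin{bmatrix}\cos\varphi&-\sin\varphi\\ \sin\varphi&\cos\varphi\end{bmatrix}y,\qquad
\tan2\varphi=\frac{2\sqrt2\,t^2}{1-2t}.
\end{equation}
Write $N_{ij}=\tilde y_i\cdot\tilde y_j$.
For small positive $\lambda$, the nonzero eigenvalues $m_3$ and $-m_2$ are the roots of
\begin{equation}
m^2-(N_{11}-\lambda N_{22})\,m-\lambda(N_{11}N_{22}-N_{12}^2)=0,
\end{equation}
and the eigenvectors are
\begin{equation}
\nu_1\propto\tilde y_1\times\tilde y_2,\qquad\nu_3\propto\tilde y_1-\frac{\lambda N_{12}}{m_3+\lambda N_{22}}\,\tilde y_2 .
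\end{equation}

Take the branch $|\alpha_e|<|\beta_e|<|\gamma_e|$ and
\begin{equation}
t=-0.256,\qquad x=-0.485,\qquad\lambda=0.1077 .
\label{eq:NHpoint}
\end{equation}
This corresponds to $\tau\simeq1/2+1.177i$ and $\beta_\eta/\alpha_\eta\simeq-0.207$.
Here $M_1/M_2=0.515$, so Sec.~\ref{sec:rad} guarantees that the scalar sector realizes this $\lambda$.
The triangular basis is
\begin{gather}
\bm e=(0.86041,-0.39897,0.31705)^T,\qquad\bm\mu=(0.49626,0.79744,-0.34324)^T,\nn\\
\bm\tau=(-0.11588,0.45267,0.88412)^T .
\end{gather}
In this basis, with $g=1$ and $\sin\varphi=0.060955$,
\begin{equation}
\tilde y_1=(0.21583,-0.92537,-0.99794),\qquad\tilde y_2=(0.96906,1.06729,-0.98691).
\end{equation}
Hence $(N_{11},N_{22},N_{12})=(1.89878,3.05219,0.20639)$, $m_3=1.89672$, $m_2=0.32666$, and
\begin{equation}
\nu_1\propto(1.97835,-0.75407,1.12709),\qquad\nu_3\propto(0.20615,-0.93603,-0.98809).
\end{equation}

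These vectors give the angles in Table~\ref{tab:points}.
The value $|U_{\tau1}|=0.4699$ selects $\cos\delta_{CP}=-1$, and the opposite signs of the eigenvalues fix the Majorana phase:
\begin{equation}
\delta_{CP}=\alpha_{21}=180^\circ,\qquad\langle m_{ee}\rangle=1.44\ {\rm meV},\qquad\sum m_i=58.8\ {\rm meV}.
\end{equation}
All six oscillation parameters are within $1\sigma$, also after the correction stated under Table~\ref{tab:points}.

Along this solution, $\theta_{12}$, $\theta_{13}$ and $m_2/m_3$ fix $(t,x,\lambda)$, so $\theta_{23}$ is predicted.
The same formulas give at neighboring points
\begin{equation}
\begin{array}{ccc|cccc}
t&x&\lambda&\sin^2\theta_{12}&\sin^2\theta_{13}&m_2/m_3&\sin^2\theta_{23}\\\hline
-0.256&-0.485&0.1077&0.3041&0.02243&0.1722&0.4730\\
-0.260&-0.450&0.1060&0.2968&0.02415&0.1722&0.4895\\
-0.260&-0.500&0.1110&0.2887&0.02208&0.1724&0.4657\\
-0.250&-0.460&0.1027&0.3283&0.02303&0.1723&0.4857
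\end{array}
\end{equation}
Linear interpolation yields
\begin{equation}
\sin^2\theta_{23}\simeq0.473+0.25\,(\sin^2\theta_{12}-0.304)+10.7\,(\sin^2\theta_{13}-0.02243).
\end{equation}
The present $1\sigma$ errors thus correspond to $\sin^2\theta_{23}\simeq0.473\pm0.006$ in the triangular basis.

\subsection{IH for the radiative seesaw model}

By Sec.~\ref{sec:rad}, the point~(\ref{eq:IHpoint}) with $\lambda=M_1/M_2$ is a radiative solution.
Its observables are exactly those in the IH column of Table~\ref{tab:points}.
The four quantities fitted in ref.~\cite{OO} are all within $1\sigma$ of the present data.

This conclusion does not rely on $\Delta_F$.
If $\Delta_F=0$, then $\sigma=1$, and Eq.~(\ref{eq:loop}) shows that $M\Lambda(M)$ tends to a finite nonzero limit as $M\to\infty$.
Hence $\lambda\to M_1/M_2$ when the right-handed neutrinos are much heavier than the inert bosons, and the same observables are approached arbitrarily closely.

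\section{Conclusion and discussion}
\label{sec:concl}

We have determined which hierarchies the modular $T'$ model admits.
Its canonical seesaw allows only IH, so a confirmation of NH would rule it out.
Its radiative seesaw allows both.
In particular it has a seven-parameter NH solution, which would be excluded by leptonic CP violation or by $\theta_{23}$ in the upper octant.
That solution needs the mixing $\Delta_F$ contained in Eq.~(\ref{eq:W}), because $\lambda>M_1/M_2$ without it.

No point of the canonical NH region reported in ref.~\cite{OO} can lie in the window~(\ref{eq:window}).
We start from the mass matrices printed there and have not identified the origin of the difference.

We have not classified all IH or all radiative solutions, so the numerical predictions refer to the solutions displayed.
Our reduction of parameters concerns this model; a six-parameter model based on another group is given in ref.~\cite{Ding:minimal}.
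Superpartner loops, running and K\"ahler corrections~\cite{Chen:Kahler} are left for future work.

\appendix

\section{Formulas in modular $T'$ framework}
\label{app:forms}

Let $\zeta=e^{7\pi i/12}$, so that $\zeta^2=-e^{i\pi/6}$.
The weight-one doublet of refs.~\cite{LiuDing,OO} obeys $Y_1=\sqrt2\zeta tY_2$.
We take $\tau$ in the fundamental domain or one of its translates, where $Y_2\ne0$.
The forms of weights two and three become
\begin{align}
(f_1,f_2,f_3)&=e^{i\pi/6}Y_2^2\,(1,-2t,-2t^2),\nn\\
Y^{(3)}_2\equiv(X_1,X_2)&=Y_2^3\,\big(-3\sqrt2\zeta^3t,\ \zeta^2(1-4t^3)\big),\nn\\
Y^{(3)}_{2''}\equiv(X''_1,X''_2)&=Y_2^3\,\big(\sqrt2\zeta^3(1+2t^3),\ -6\zeta^2t^2\big).
\end{align}
The charged-lepton rows $(f_1,f_3,f_2)$, $(f_2,f_1,f_3)$ and $(f_3,f_2,f_1)$ are proportional to $F_1$, $F_2$ and $F_3$.
The neutral matrices of ref.~\cite{OO} are
\begin{gather}
y_\eta=\begin{bmatrix}
\frac{\zeta}{\sqrt2}\beta_\eta X''_2&\alpha_\eta X_1&\frac{\zeta}{\sqrt2}\alpha_\eta X_2+\beta_\eta X''_1\\
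\frac{\zeta}{\sqrt2}\beta_\eta X''_1-\zeta^2\alpha_\eta X_2&-\zeta^2\beta_\eta X''_2&\frac{\zeta}{\sqrt2}\alpha_\eta X_1\end{bmatrix},\nn\\
M_N=M_0\begin{bmatrix}f_2&\frac{\zeta}{\sqrt2}f_3\\ \frac{\zeta}{\sqrt2}f_3&-\zeta^2f_1\end{bmatrix}.
\end{gather}
With $D={\rm diag}(1,\zeta)$, they equal $\zeta^3Y_2^3Dy/\sqrt2$ and $\zeta^2Y_2^2M_0D\tilde MD$.
Absorbing $D$ in $N^c$ gives Eq.~(\ref{eq:yM}).

Direct multiplication gives
\begin{equation}
G\equiv FF^\dag=\begin{bmatrix}1&c&\bar c\\ \bar c&1&c\\ c&\bar c&1\end{bmatrix},\qquad
S\equiv F\Omega F^T=\begin{bmatrix}P&-Q&0\\-Q&0&P\\0&P&-Q\end{bmatrix}.
\end{equation}
Since $F$ is circulant, it is normal and $S=F^2\Omega$. Thus $SS^\dag=G^2$, that is,
\begin{equation}
p^2+\rho^2=1+2k^2,\qquad P\bar Q=-(2c+\bar c^2).
\label{eq:PQ}
\end{equation}
It follows that $(p^2-\rho^2)^2=1-12k^2-16\,{\rm Re}\,c^3$.
Together with $\Gamma=\det G$, this gives $9(1-4k^2)=(p^2-\rho^2)^2+8\Gamma>0$.
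The bound $p\le1$ follows from $8|t|^3\le4|t|^2+4|t|^4$.
This proves Eq.~(\ref{eq:ids}).
The Gram matrix of the columns of $F^{-1}$ is $G^{-1}$, which gives Eq.~(\ref{eq:dual}).

Next, $|\det S|=\Gamma$ and
\begin{equation}
(F^{-1})^T\Omega F^{-1}=S^{-1}=-\frac1{\det S}\begin{bmatrix}P^2&Q^2&PQ\\Q^2&PQ&P^2\\PQ&P^2&Q^2\end{bmatrix}.
\end{equation}
Dividing by the squared column norm $(1-k^2)/\Gamma$ gives Eq.~(\ref{eq:R}).
Finally $F_3^\dag=F^{-1}(\bar c,c,1)^T$, so that
\begin{equation}
T=\frac{|P^2\bar c+Q^2c+PQ|^2}{\Gamma(1-k^2)} .
\end{equation}
Put $K=P\bar Q\bar c=-(2k^2+\bar c^3)$.
By Eq.~(\ref{eq:PQ}), the numerator is
\begin{equation}
k^2(p^4+\rho^4)+p^2\rho^2+2\,{\rm Re}\,K^2+2(p^2+\rho^2)\,{\rm Re}\,K=\Gamma\,(k^2+2\,{\rm Re}\,c^3).
\end{equation}
Eliminating ${\rm Re}\,c^3$ gives Eq.~(\ref{eq:T}).

\section{Charged-lepton basis}
\label{app:cl}

Let $s_1,s_2,s_3$ be the elementary symmetric functions of $m_e^2,m_\mu^2,m_\tau^2$.
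The Cauchy--Binet formula shows that the $a_j^2$ are the roots of
\begin{equation}
z^3-s_1z^2+\frac{s_2}{1-k^2}\,z-\frac{s_3}{\Gamma}=0 .
\end{equation}
For $\Gamma>0.01$ the left side alternates in sign at $z=0$, $m_em_\mu$, $m_\mu m_\tau$ and $\infty$.
The observed masses are then reproduced on every branch.
Both of our solutions have $\Gamma>0.7$.

Consider a matrix $H=\sum_{j=1}^3b_jv_jv_j^\dag$, with $b_1\ge b_2,b_3>0$ and unit vectors satisfying $|v_i^\dag v_j|=\kappa$ for $i\ne j$.
Let $E_1\ge E_2\ge E_3$ be its eigenvalues, and put
\begin{equation}
\epsilon^2=(E_1E_2+E_1E_3+E_2E_3)/E_1^2,\qquad b'=b_2+b_3 .
\end{equation}
Let $\vartheta$ be the angle between $v_1$ and the leading eigenvector.
Projecting the eigenvalue equation orthogonally to $v_1$, and using Cauchy--Binet, we find
\begin{equation}
E_1\sin\vartheta\le\sqrt{1-\kappa^2}\,b',\qquad(1-\kappa^2)\,b_1b'\le\epsilon^2E_1^2 .
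\end{equation}
Since $b'\le2b_1$, one always has $\sin\vartheta\le\sqrt2\,\epsilon$.

Suppose further that $\kappa\le1/2$ and $\epsilon^2\le0.004$.
Then $b_1\ge E_1/3$ gives $b'\le4\epsilon^2E_1$, and hence $b_1\ge(1-4\epsilon^2)E_1$.
Inserting this again gives $\sin\vartheta\le1.2\,\epsilon^2$.

For $H=m_\ell^\dag m_\ell$ we have $v_1=F_h^\dag$, $\kappa=k<1/2$ and $\epsilon^2<0.0036$, which bounds $\vartheta_\tau$.
For its inverse we have $v_1=u_l$, $\kappa=k'$ and $\epsilon^2<2.4\times10^{-5}$, which gives both bounds on $\vartheta_e$.
Unitarity gives $\sin^2\vartheta_\mu\le\sin^2\vartheta_e+\sin^2\vartheta_\tau$, and Eq.~(\ref{eq:angles}) follows.

\end{document}
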